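\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{thm-restate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{claim}{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\few}{\texttt{few}}
\newcommand{\many}{\texttt{many}}
\newcommand{\hub}{\texttt{hub}}
\newcommand{\name}{\texttt{name}}
\newcommand{\reach}{\texttt{reach}}
\newcommand{\pos}{\texttt{pos}}
\newcommand{\sem}[1]{[\![#1]\!]}

\title{Complexity of $\eps$-Free Automata over Growing Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $E$ be a regular expression of size $n$ over an alphabet of $k$ letters.
How many transitions are needed in an equivalent nondeterministic automaton
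without $\eps$-transitions?

The worst case is $\Theta(n\log^2 n)$ for $k=n^{\Omega(1)}$ and is almost linear
for constant $k$. For alphabets of intermediate size, Schnitger (2006) proved the
bounds $\Omega(n\log^2k)$ and $O(n\log n\log k)$ and left the gap between them
open. We show that neither bound is tight. For every fixed $\eta>0$ and all
$(\log n)^{2+\eta}\le k\le n$, the answer is
\[
\Theta\left(\frac{n\,\log n\,\log k}{\log(2\log n/\log k)}\right).
\]
The exponent $2$ is a true threshold: for $(\log\log n)^2\le k\le\log^2n$, the
answer is $n\,k^{1/2+o(1)}$. The proofs have parallels with the range query approach of
Kulikov, Mikhailin, Mokhov, and Podolskii to linear operators.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Problem Statement and New Results}

Let $T(n,k)$ be the least number such that every regular expression of size at
most $n$ over $k$ letters has an equivalent $\eps$-free nondeterministic
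automaton with at most $T(n,k)$ transitions. The textbook conversions give
$O(n^2)$. Hromkovi\v{c}, Seibert, and Wilke~\cite{HSW} improved this to
$O(n\log^2n)$. Schnitger~\cite{Schnitger} proved that, for $2\le k\le n$,
\[
T(n,k)=\Omega(n\log^2k),\qquad T(n,k)=O(n\log n\log k),
\]
and that $T(n,2)\le n\,2^{O(\log^*n)}$. This determines $T(n,k)$ for
$k=n^{\Omega(1)}$. The question addressed here is the one he left open for
intermediate alphabets: what is $T(n,k)$ when $k$ grows but $k=n^{o(1)}$?
The answer involves the function
\[
\varphi(n,k)=\frac{\log n\,\log k}{\log(2\log n/\log k)}\,.
\]

\subsubsection{Upper Bounds}
Our first result gives two constructions, one for large alphabets and one for
small alphabets.

\begin{restatable}{theorem}{upperthm}\label{thm:upper}
\textup{(a)} If $\log n\le k\le n$, then $T(n,k)=O(n\,\varphi(n,k))$.

\textup{(b)} For all $k\ge2$, $T(n,k)=O\bigl(n(\sqrt k+\log\log n)\log k\bigr)$.
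\end{restatable}

\subsubsection{Lower Bounds}
Our second result shows that the first construction is optimal once the alphabet
is slightly larger than $\log^2n$. Below that point, it shows that the cost per
symbol is polynomial in $k$. The earlier lower bound was polylogarithmic in $k$.

\begin{restatable}{theorem}{lowerthm}\label{thm:lower}
Fix $\eta>0$.

\textup{(a)} If $(\log n)^{2+\eta}\le k\le n$, then $T(n,k)=\Omega(n\,\varphi(n,k))$.

\textup{(b)} If $2\le k\le\log^2n$, then $T(n,k)=\Omega(n\,k^{1/2-\eta})$.
\end{restatable}

Together, the two theorems give the following.

\begin{corollary}\label{cor:tight}
$T(n,k)=\Theta(n\,\varphi(n,k))$ for $(\log n)^{2+\eta}\le k\le n$, and
$T(n,k)=n\,k^{1/2+o(1)}$ for $(\log\log n)^2\le k\le\log^2n$.
\end{corollary}

The table shows $T(n,k)/n$ for three sample alphabets.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|cc|c}
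$k$ & lower bound~\cite{Schnitger} & upper bound~\cite{Schnitger} & Corollary~\ref{cor:tight}\\\hline
$\log n$ & $(\log\log n)^2$ & $\log n\log\log n$ & $(\log n)^{1/2+o(1)}$\\
$\log^3n$ & $(\log\log n)^2$ & $\log n\log\log n$ & $\Theta(\log n)$\\
$2^{\sqrt{\log n}}$ & $\log n$ & $\log^{3/2}n$ & $\Theta(\log^{3/2}n/\log\log n)$
\end{tabular}
\end{center}
For $(\log\log n)^2\le k\le(\log n)^{2+o(1)}$, we determine $T(n,k)$ only up to a
factor $k^{o(1)}$. We make no claim of tightness for smaller $k$. In particular,
our upper bound does not improve Schnitger's for constant $k$.

\subsection{Motivation}
The problem lies at the meeting point of three subjects.
\begin{description}
\item[Automata theory.] Converting expressions to automata is one of the basic
constructions of the field, and the number of transitions determines the memory
needed to store the result. Gruber and Holzer~\cite{GH} survey its history. We
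review the work closest to ours in Appendix~\ref{sec:review}.

\item[Range queries.] A sequence of $\eps$-transitions skips a range of the
expression. An $\eps$-free automaton has to answer this range query in the gap
between two letters. We take the range query viewpoint from Kulikov, Mikhailin, Mokhov, and
Podolskii~\cite{KMMP}, who compute complements of sparse matrices by linear-size
semigroup circuits. They reorder the columns so that almost all ranges are long,
and then need an expensive range structure only on top of blocks. The remaining
rows are few and are handled by transposition. They also prove that the saving
is impossible without commutativity: they pack range queries into a matrix and
extract a circuit for these queries from any solution.

Both halves of this idea have analogues here. In the upper bounds, the global range structure
is built only on top of blocks. We cannot reorder letters, so we connect the
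blocks to this structure by treating the first two letters of each long visit to
a block in a special way. The last two letters are handled by the transposed
construction. In the lower bound, we pack prefix ranges into an expression, use
the order of the letters to force the automaton to answer them between two
specified letters, and extract a circuit for them.

\item[Circuit complexity.] The part of an automaton that reads two consecutive
letters is a rectifier network of depth two; see~\cite{JS} for this model. The
threshold $k=\log^2n$ comes from balancing two classical bounds for such
networks: $\log n$ wires per row for the triangular matrix, and Lupanov's
$k/\log n$ wires per column for a matrix with $k$ rows and $n$ columns.
\end{description}

\section{Background}
\subsection{Expressions and Automata}
Logarithms are binary, and $n\ge4$, $k\ge2$. Expressions are built from the
letters of an alphabet $\Sigma$ and from $\eps$ by union, concatenation, and
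star. The \emph{size} of an expression is the number of nodes in its parse tree.
We allow automata to have several initial states. Passing to a single initial
state at most doubles the number of transitions. An automaton is \emph{trim} if
every state lies on an accepting path.

We use the following form of the \emph{Thompson automaton}~\cite{Thompson} of an
expression $E$. Each node $v$ of the parse tree creates two states $s_v,t_v$.
The \emph{states of $v$} are those created by $v$ or by its children. Every
transition belongs to one node and joins two states of that node. A leaf $v$
labelled $a\in\Sigma$ has one transition, from $s_v$ to $t_v$, labelled $a$.
All other transitions are labelled $\eps$. We write $x\xrightarrow{w}y$ if some
walk from $x$ to $y$ in this automaton has label $w$. If $s,t$ are the states
created by the root, then $L(E)=\{w: s\xrightarrow{w}t\}$.

\subsection{Pieces and Blocks}
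A \emph{hole} of a set of nodes is a node outside the set whose parent is in the
set. A \emph{piece} is a connected set of nodes with at most two holes. Its
states and transitions are those of its nodes. Its \emph{terminals} are the
states created by its top node or by its holes, so there are at most six. Its
other states are \emph{inner}. An inner state of a piece $R$ meets only
transitions of $R$, and it is not a state of any piece disjoint from $R$.
Looking at the first and the last state of a walk that is not inner, we get the
following.

\begin{observation}\label{obs:separate}
If $R$ and $R'$ are disjoint pieces, then every walk from a state of $R$ to a
state of $R'$ visits a terminal of $R$ and a terminal of $R'$.
\end{observation}

We also need a standard tree decomposition.

\begin{lemma}\label{lem:split}
A piece with $N\ge2$ nodes can be partitioned into at most seven pieces with at
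most $N/2$ nodes each.
\end{lemma}
\begin{proof}
Remove a centroid and make it a piece by itself. At most three components
remain, each of size at most $N/2$. The ones below the centroid are pieces. The
one above it has at most three holes. If it has three, remove the deepest of
their pairwise lowest common ancestors and make it a piece by itself. This
splits the component into at most three further pieces.
\end{proof}

Applying the lemma recursively to the parse tree gives a \emph{hierarchy} of
pieces that ends in single nodes. For a piece $P$ of the hierarchy and $b\ge1$,
the \emph{$b$-blocks} of $P$ are the maximal pieces of the hierarchy inside $P$
that have at most $b$ nodes. They partition $P$, and
\begin{equation}\label{eq:blocks}
\text{$P$ has at most $\max\{1,\,14|P|/b\}$ $b$-blocks.}
\end{equation}
Indeed, pieces of the hierarchy with size in $(2^ib,2^{i+1}b]$ are pairwise
disjoint. So $P$ contains at most $2|P|/b$ pieces larger than $b$, and each has
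at most seven children.

\subsection{Sound Transitions}
For a state $z$ of the Thompson automaton, let
$\sem z=\{w:s\xrightarrow{w}z\}$. Every new state $\sigma$ that we introduce
will also be given a language $\sem\sigma$. A transition $(\sigma,w,\sigma')$
labelled by a nonempty word is \emph{sound} if
$\sem\sigma\, w\subseteq\sem{\sigma'}$. For example, $(z,w,z')$ is sound whenever
$z\xrightarrow{w}z'$.

An automaton with initial state $s$, final state $t$, and only sound transitions
accepts a subset of $L(E)$. So we may describe an automaton by listing
\emph{candidate} transitions and keeping the sound ones. It then remains to check
that every nonempty word of $L(E)$ is accepted. Our labels have at most three
letters, so subdividing the transitions costs a constant factor. The empty word,
if needed, is accepted by one extra isolated state.

\section{Upper Bounds}
In this section we prove the following theorem.

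\upperthm*

It helps to start from the known constructions. In~\cite{HSW}, each occurrence
of a letter gets $O(\log n)$ possible predecessor states and $O(\log n)$
possible successor states. After a decomposition into blocks of size $k^{O(1)}$,
the factor $\log n$ is needed only on the outer side of the first and the last
letter of a visit to a block. We reduce the number of states on the other side
of these two letters, and let the neighbouring letters pay for it.

We need two auxiliary lemmas. The first is a $D$-ary form of the
divide-and-conquer structure for range queries~\cite{AS}. The second is the
counting argument behind Schnitger's upper bound~\cite{Schnitger}.

\begin{lemma}\label{lem:cover}
Let $P$ be a piece of the hierarchy, let $D\ge2$, and let $h\ge1$ be an integer
with $D^h\ge|P|$. The nodes $v\in P$ can be assigned sets of states
$\few(v)\subseteq\many(v)$, of sizes $O(h)$ and $O(Dh)$, with the following
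property. For all $v,v'\in P$, every walk from a state of $v$ to a state of $v'$
visits both $\few(v)\cap\many(v')$ and $\many(v)\cap\few(v')$.
\end{lemma}

Given $1<b<n$, apply Lemma~\ref{lem:cover} to each $b$-block of the parse tree
with $D=2$ and $h=\lceil\log b\rceil$. Denote the resulting set $\many(v)$ by
$\hub(v)$.

\begin{lemma}\label{lem:count}
There are $O(n\log k)$ triples $(Q,a,z)$ such that $Q$ is a $b$-block and
$z\in\hub(v)$ for some leaf $v\in Q$ labelled $a\in\Sigma$. There are
$O(n\log k\log b)$ triples $(z,a,z')$ such that $z,z'\in\hub(v)$ for some leaf
$v$ labelled $a\in\Sigma$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For part (a), let $b=k^5$. For part (b), let
$g=\lceil\sqrt k+\log\log n\rceil$ and $b=k^34^g$. If $b\ge n$, then
$\log n=O(\log k)$ in part (a) and $\log n=O(g)$ in part (b). In both cases the
claim follows from the bound $O(n\log n\log k)$ of~\cite{Schnitger}. So assume
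$b<n$. From now on, a block is a $b$-block of the parse tree. There are $O(n/b)$
blocks, and $b\ge k^3\log^2n$.

Call the terminals of the blocks \emph{junctions}. Apply Lemma~\ref{lem:cover}
to the whole parse tree with $D=2$. For a junction $x$, pick a node $v$ of which
$x$ is a state, and let $H(x)=\many(v)\cup\{s,t\}$. Then $|H(x)|=O(\log n)$, and
every walk from a junction $y$ to a junction $x$ visits $H(y)\cap H(x)$. For a
block $Q$, let $H(Q)$ be the union of the sets $H(x)$ over its terminals $x$.

Take a walk from $s$ to $t$ with a nonempty label, and cut it at every visit to a
junction. Each part joins two terminals of one block and uses only transitions
of that block. Call a part a \emph{visit} if it reads at least one letter.
Between two consecutive visits, the walk goes by $\eps$-transitions from a
junction $y$ to a junction $x$. Mark a state of $H(y)\cap H(x)$ on this stretch.
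Also mark the initial $s$ and the final $t$. It suffices to simulate each visit
from the marked state before it to the marked state after it.

Visits with at most three letters are simulated by the candidates $(z,w,z')$
with $z,z'\in H(Q)$ and $1\le|w|\le3$, for all blocks $Q$. There are
$O((n/b)\,k^3\log^2n)=O(n)$ of them.

Now consider a visit to $Q$, from $x$ to $y$, that reads $a_1\cdots a_\ell$ at
the leaves $v_1,\dots,v_\ell$, where $\ell\ge4$. Let $z_0\in H(x)$ and
$z_\ell\in H(y)$ be the marked states around it. For $2\le i\le\ell-2$, choose a
state $z_i\in\hub(v_i)\cap\hub(v_{i+1})$ on the walk between $a_i$ and
$a_{i+1}$. For every leaf $v$ labelled $a\in\Sigma$, we include the candidates
$(z,a,z')$ with $z,z'\in\hub(v)$. By Lemma~\ref{lem:count}, there are
$O(n\log k\log b)$ of them, and they lead from $z_2$ to $z_{\ell-2}$. The two
parts of the theorem differ in how they get from $z_0$ to $z_2$ and from
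$z_{\ell-2}$ to $z_\ell$.

\begin{description}
\item[Large alphabets.] Apply Lemma~\ref{lem:cover} to each block with
$D=2\log n/\log k$ and $h=\lceil\log b/\log D\rceil$. Since $2\le D\le b$, we
have $h=O(\log k/\log D)$. For every leaf $v\in Q$ labelled $a\in\Sigma$, include
the candidates $(z,a,z')$ with $(z,z')$ in one of the sets
\[
H(Q)\times\few(v),\quad \many(v)\times\hub(v),\quad
\hub(v)\times\many(v),\quad \few(v)\times H(Q).
\]
The walk visits a state $z_1\in\few(v_1)\cap\many(v_2)$ between $a_1$ and $a_2$.
It also visits a state $z_{\ell-1}\in\many(v_{\ell-1})\cap\few(v_\ell)$ between
$a_{\ell-1}$ and $a_\ell$. Hence every $(z_{i-1},a_i,z_i)$ is a sound candidate.

Each leaf contributes $O(h\log n+Dh\log k)=O(h\log n)=O(\varphi(n,k))$ new
candidates. Also $\log k\log b=O(\log n\log k/D)=O(\varphi(n,k))$. This proves
part (a).

\item[Small alphabets.] Here we use Lupanov's grouping of rows~\cite{Lupanov}.
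Partition $\Sigma$ into $O(\sqrt k)$ groups of at most $g$ letters. For every
junction $x$ and every subset $S$ of a group, create two states with the
languages
\[
\sem{(x,S)}=\sem x\,S,\qquad
\sem{(S,x)}=\{w: wa\in\sem x\text{ for all }a\in S\}.
\]
Include the candidates $(z,a,(x,S))$ and $((S,x),a,z)$ for all $z\in H(x)$ and
$a\in\Sigma$. There are $O((n/b)\,k^22^g\log n)=O(n)$ of them.

Next, take a triple $(Q,a,z)$ from Lemma~\ref{lem:count}, a terminal $x$ of $Q$,
and a group $\Sigma'$. Include the two sound transitions
\begin{align*}
&((x,S),a,z), &&\text{where } S=\{a'\in\Sigma': x\xrightarrow{a'a}z\},\\
&(z,a,(S',x)), &&\text{where } S'=\{a'\in\Sigma': z\xrightarrow{aa'}x\}.
\end{align*}
There are $O(n\sqrt k\log k)$ of them.

In our visit, $x\xrightarrow{a_1a_2}z_2$. Taking the group of $a_1$, we find a
transition $((x,S),a_2,z_2)$ with $a_1\in S$. The candidate $(z_0,a_1,(x,S))$ is
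sound, because $z_0\xrightarrow{\eps}x$. In the same way, there is a transition
$(z_{\ell-2},a_{\ell-1},(S',y))$ with $a_\ell\in S'$. The candidate
$((S',y),a_\ell,z_\ell)$ is sound, because $y\xrightarrow{\eps}z_\ell$. So the
visit is simulated. Since $\log b=O(g)$, the total is $O(ng\log k)$. This proves
part (b).\qedhere
\end{description}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
For $0\le i\le h$, the pieces of \emph{level $i$} are the $D^i$-blocks of $P$.
Level $0$ consists of single nodes, and level $h$ consists of $P$. For a piece
$R$ of level $i\ge1$, let $Z_i(R)$ be the set of terminals of the pieces of level
$i-1$ inside $R$. By~\eqref{eq:blocks}, $|Z_i(R)|=O(D)$.

Let $R_i(v)$ be the piece of level $i$ containing $v$. Let $\few(v)$ consist of
the terminals of $R_0(v),\dots,R_{h-1}(v)$, and let
$\many(v)=\bigcup_{i=1}^hZ_i(R_i(v))$. If $v=v'$, then the first state of the
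walk is a terminal of $\{v\}$, and we are done. Otherwise, take the least $i$
with $R_i(v)=R_i(v')$. By Observation~\ref{obs:separate}, the walk visits a
terminal of $R_{i-1}(v)$ and a terminal of $R_{i-1}(v')$. These lie in
$\few(v)\cap\many(v')$ and $\many(v)\cap\few(v')$, respectively.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
By~\eqref{eq:blocks}, all blocks together contain $O(n/2^i)$ pieces of level $i$,
for each $i\le\lceil\log b\rceil$. So there are $O(\min\{n,kn/2^i\})$ pairs
$(R,a)$ in which $R$ has level $i$ and the letter $a$ occurs in $R$. Summing over
$i$ gives $O(n\log k)$ triples $(i,R,a)$. Since $|Z_i(R)|=O(1)$, the first bound
follows. For the second bound, $z$ and $z'$ come from two levels $i\le i'$, in
some order. There are $O(\log b)$ choices for $i'$, and $R_i(v)$ determines
$R_{i'}(v)$.
\end{proof}

\section{Lower Bounds}
In the construction for large alphabets, the last letter of a visit has about
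$\log k/\log D$ predecessors and about $\log n$ successors. We now show that,
for a suitable expression, the product of these two numbers has to be paid.

\lowerthm*

\subsection{The Hard Expression}
We begin with part (a). Assume that $\eta\le1$ and that $n$ is large. We may also
assume $k\le\sqrt n$, since $T$ is monotone in $k$, and lowering $k$ to
$\lfloor\sqrt n\rfloor$ changes $\varphi$ by a constant factor. Let
$\delta=\eta/(2+\eta)$, so that $\log^2n\le k^{1-\delta}$. Let $m_0$ be the
largest power of two not exceeding $k^{1-\delta/2}$, and put
\[
h=\Bigl\lfloor\frac\delta4\log k\Bigr\rfloor,\quad m=2^hm_0,\quad
\lambda=\Bigl\lfloor\log\frac{n}{60m}\Bigr\rfloor,\quad J=2^\lambda,\quad
\Lambda=\log\frac{2\lambda}h,\quad F=\frac{\lambda h}{336\,\Lambda}.
\]
Then $\frac13\log n\le\lambda\le\log n$, $h\le\lambda\le m$, and $\Lambda\ge1$.
Moreover, $Jm=\Theta(n)$ and $F=\Theta(\varphi(n,k))$. From $F\le\lambda h$ and
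$\lambda^2\le k^{1-\delta}$ we get
\begin{equation}\label{eq:room}
\lambda F\le\frac{m_0}{96h},\qquad \lambda^3F=o(m^2).
\end{equation}
Let $\Gamma$ be a set of $\lfloor k/2\rfloor-2$ letters, and let
$\rho=\lceil8/\delta\rceil$.

\begin{lemma}\label{lem:sets}
There are sets $\Gamma_0,\dots,\Gamma_{J-1}\subseteq\Gamma$ of size $4m$ such that
any $\rho+1$ of them have fewer than $\lambda$ letters in common.
\end{lemma}
\begin{proof}
Choose the sets uniformly and independently. One set contains $\lambda$ given
letters with probability at most $p^\lambda$, where
$p=4m/|\Gamma|\le12k^{-\delta/4}$. The failure probability is therefore at most
$J^{\rho+1}k^\lambda p^{\lambda(\rho+1)}=(k(2p)^{\rho+1})^\lambda<1$.
\end{proof}

Order each set as $\Gamma_j=\{c_{j,1}<\dots<c_{j,4m}\}$, and let
$u_j=c_{j,1}\cdots c_{j,4m}$. Let $\name(j)$ be the $\lambda$-bit binary
representation of $j$, written with two new letters. Define
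\[
X_j=\name(j)\;u_j\;(c_{j,1}+\eps)(c_{j,2}+\eps)\cdots(c_{j,4m}+\eps).
\]
Let $Y_j$ be the mirror image of $X_j$, written in a disjoint copy of
$\Gamma\cup\{0,1\}$. The hard expression is
\[
E=(Y_0+\eps)(X_0+\eps)(Y_1+\eps)(X_1+\eps)\cdots(Y_{J-1}+\eps)(X_{J-1}+\eps).
\]
It uses at most $k$ letters and has size at most $60Jm\le n$. For $x\in L(X_j)$
and $y\in L(Y_l)$, the names show that
\begin{equation}\label{eq:triangle}
xy\in L(E)\iff j<l.
\end{equation}

Fix a trim $\eps$-free automaton $\mathcal A$ for $E$. Every word that labels a
path from an initial state is a prefix of a word of $L(E)$. No word of any $X_i$
or $Y_i$ starts with a letter of $\Gamma$. This gives the following.

\begin{observation}\label{obs:prefix}
If $\name(j)\,v$, with $v\in\Gamma^*$, labels a path from an initial state, then
$v$ is a prefix of $u_jw$ for some strictly increasing word $w$ over $\Gamma_j$.
\end{observation}

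\subsection{Proof Strategy}
By~\eqref{eq:triangle}, the states of $\mathcal A$ between $x$ and $y$ form the
middle layer of a circuit for prefix ranges. This layer must be wide for most
$j$, whichever words $x$ and $y$ we choose. We will show that a small automaton
lets us choose words for which it is narrow.

First we assign transitions to indices. For a state $\sigma$, let $I(\sigma)$ be
the set of all $j$ such that some word in $\name(j)\Gamma^*$ leads from an
initial state to $\sigma$. Call $\sigma$ \emph{private} if $|I(\sigma)|\le\rho$,
and \emph{shared} otherwise. Let $\Delta_j$ be the set of transitions
$(\sigma,a,\sigma')$ such that $a\in\Gamma$, $\sigma$ is private, and
$j\in I(\sigma)$. Each transition lies in at most $\rho$ of these sets.

\begin{lemma}\label{lem:narrow}
If $|\Delta_j|\le mF/8$, then there is a word $x_j\in L(X_j)$ that leads from the
initial states to at most $\lambda/4$ states.
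\end{lemma}

We prove this in Sections~\ref{sec:safe} and~\ref{sec:shrink}. The only facts
about $E$ used there are Lemma~\ref{lem:sets} and Observation~\ref{obs:prefix}.
These do not depend on the order of the factors of $E$. So the lemma also applies
to the reversed automaton, with the $Y_j$ in place of the $X_j$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Suppose $\mathcal A$ has fewer than $JmF/(32\rho)$ transitions. Then fewer than
$J/4$ indices violate the hypothesis of Lemma~\ref{lem:narrow}, and the same is
true for the reversed automaton. Hence, for at least $J/2$ indices $j$, there
are words $x_j\in L(X_j)$ and $y_j\in L(Y_j)$ with $|U_j|,|V_j|\le\lambda/4$.
Here $U_j$ is the set of states reached by $x_j$, and $V_j$ is the set of states
from which $y_j$ is accepted. By~\eqref{eq:triangle}, $U_j$ meets $V_l$ if and
only if $j<l$.

We finish with Hansel's argument~\cite{Hansel}. Choose a uniformly random set $Z$
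of states, and consider the event that $U_j\subseteq Z$ and
$V_j\cap Z=\emptyset$. Since $U_j$ and $V_j$ are disjoint, it has probability at
least $2^{-\lambda/2}$. For $j<l$, the two events exclude each other, since
$U_j$ meets $V_l$. Thus $(J/2)\,2^{-\lambda/2}\le1$, which is false for
$\lambda>2$.

So $\mathcal A$ has at least $JmF/(32\rho)=\Omega(n\,\varphi(n,k))$ transitions.
\end{proof}

\subsection{Avoiding Shared States}\label{sec:safe}
Fix $j$ with $|\Delta_j|\le mF/8$, and identify the letter $c_{j,q}$ with the
number $q\in\{1,\dots,4m\}$. Increasing words are always strictly increasing. For
an increasing word $w$, let $\reach(w)$ be the set of states to which
$\name(j)\,u_j\,w$ leads from the initial states. Our goal is to find $w$ with
$|\reach(w)|\le\lambda/4$.

For a shared state $\sigma$, let $A(\sigma)=\bigcap_{i\in I(\sigma)}\Gamma_i$. By
Lemma~\ref{lem:sets}, $|A(\sigma)|<\lambda$. By Observation~\ref{obs:prefix}, a
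path from $\sigma$ with label in $\Gamma^*$ uses only letters of $A(\sigma)$.
Thus an automaton that enters a shared state has almost guessed the remaining
letters. A small automaton cannot offer many such guesses, so we can avoid all of
them.

An \emph{exit} is a transition of $\Delta_j$ that ends in a shared state. A pair
of letters $(p,q)$ is \emph{bad} if there is an exit $(\sigma,p,\sigma')$ with
$q\in A(\sigma')$. An increasing word $p_1\cdots p_\ell$ with $\ell\ge3$ is
\emph{safe} if
\begin{itemize}
\item no pair $(p_i,p_{i+1})$ is bad, and
\item no exit ends in a state $\sigma'$ with $p_1,p_2,p_3\in A(\sigma')$.
\end{itemize}

\begin{claim}\label{cl:safe}
If $w$ is safe, then every path labelled $\name(j)\,u_j\,w$ from an initial state
ends with a transition of $\Delta_j$.
\end{claim}
\begin{proof}
Let $w=p_1\cdots p_\ell$. Every state $\sigma$ on the path after $\name(j)$ has
$j\in I(\sigma)$. The first of these states is private, because it is followed by
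the $4m\ge\lambda$ distinct letters of $u_j$. Suppose the state before the last
letter is shared. Let $\sigma'$ be the first shared state after $\name(j)$. The
path enters it by an exit. If this exit reads a letter of $u_j$, then
$p_1,p_2,p_3\in A(\sigma')$. If it reads $p_i$, then $i<\ell$ and
$(p_i,p_{i+1})$ is bad. Both cases contradict safety.
\end{proof}

Call a letter \emph{cheap} if it labels at most $F$ transitions of $\Delta_j$. At
most $m/8$ letters are not cheap. A cheap letter $p$ is the first entry of at most
$\lambda F$ bad pairs. Let $G(M)$ be the set of cheap letters
$q\in\{3m+1,\dots,4m\}$ for which some safe word $w$ ending in $q$ has
$|\reach(w)|\le M$. These sets grow with $M$. By Claim~\ref{cl:safe},
$G(M)=G(F)$ for all $M\ge F$.

\begin{claim}\label{cl:start}
$|G(F)|\ge3m/4$.
\end{claim}
\begin{proof}
Choose $p_1,p_2,p_3$ uniformly and independently from the first, second, and
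third quarters of $\{1,\dots,4m\}$. The probability that one of them is not
cheap or that $p_1p_2p_3$ is not safe is at most
\[
\frac18+\frac{2\lambda F}m+|\Delta_j|\Bigl(\frac\lambda m\Bigr)^3<1,
\]
by~\eqref{eq:room}. Fix a choice for which neither happens. All but at most
$m/8+\lambda F\le m/4$ letters $q$ of the last quarter are cheap and do not form a
bad pair $(p_3,q)$. For these letters, $p_1p_2p_3q$ is safe. By
Claim~\ref{cl:safe}, $|\reach(p_1p_2p_3q)|\le F$.
\end{proof}

\subsection{Shrinking the Set of Reachable States}\label{sec:shrink}
Suppose a state $\sigma$ lies in $\reach(w)$ for some nonempty increasing word
$w$. Its \emph{position} $\pos(\sigma)$ is the largest last letter of such a word.
By Observation~\ref{obs:prefix}, a transition labelled $q$ can leave $\sigma$ only
if $\pos(\sigma)<q$.

The next claim is the main step. We approach a letter $q$ from many different
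distances. The states reached on the way have different positions, so these
approaches have to divide the transitions labelled $q$ among themselves.

\begin{claim}\label{cl:step}
Let $1\le d\le h$ be an integer, and let $r=\lfloor h/d\rfloor$. Suppose that
$M,\gamma>0$ satisfy
\[
1+\frac M{\gamma r}\le\gamma2^d\qquad\text{and}\qquad\lambda F\le\gamma m_0.
\]
Then $|G(2F/r)|\ge|G(M)|-6\gamma m$.
\end{claim}
\begin{proof}
For $0\le i\le r$, split the last quarter into consecutive \emph{intervals of
level $i$}, each of length $m/2^{di}\ge m_0$. For each $p\in G(M)$, fix a safe
word $w_p$ ending in $p$ with $|\reach(w_p)|\le M$.

For $1\le i\le r$, say that a state $\sigma$ is \emph{at distance $i$} from a
letter $p$ if $\pos(\sigma)$ lies in the same interval as $p$ at level $i-1$, but
not at level $i$. A state has at most one distance from a given letter. Call
$p\in G(M)$ \emph{$i$-light} if at most $M/(\gamma r)$ states of $\reach(w_p)$ are
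at distance $i$ from $p$. Each $p\in G(M)$ is $i$-light for all but at most
$\gamma r$ values of $i$.

Take an interval $B$ of level $i-1$ that contains an $i$-light letter, and let $p$
be the smallest such letter. An $i$-light letter $q\in B$ is \emph{served at level
$i$} if
\begin{enumerate}
\item the interval of level $i$ containing $q$ contains neither $p$ nor the
position of any state of $\reach(w_p)$, and
\item the pair $(p,q)$ is not bad.
\end{enumerate}
Since $p$ is $i$-light, the first condition excludes at most $1+M/(\gamma r)$ of
the $2^d$ subintervals of $B$, hence at most $\gamma|B|$ letters. Since $p$ is
cheap, the second excludes at most $\lambda F\le\gamma|B|$ letters. Counting also
the letters that are not $i$-light, there are at most $3\gamma rm$ pairs $(q,i)$
with $q\in G(M)$ not served at level $i$. So all but at most $6\gamma m$ letters
of $G(M)$ are served at $r/2$ or more levels.

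Fix such a letter $q$ and a level $i$ at which it is served, with $B$ and $p$ as
above. Then $p<q$, and the word $w_pq$ is safe. By Claim~\ref{cl:safe}, every
state of $\reach(w_pq)$ is entered by a transition
$(\sigma,q,\sigma')\in\Delta_j$ with $\sigma\in\reach(w_p)$. Since
$p\le\pos(\sigma)<q$, the position of $\sigma$ lies in $B$. By the first
condition, $\sigma$ is at distance $i$ from $q$.

Therefore, different levels use disjoint sets of transitions labelled $q$. There
are at most $F$ such transitions in $\Delta_j$. So for one of the levels we have
$|\reach(w_pq)|\le2F/r$, and $q\in G(2F/r)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:narrow}]
For $i\ge0$, let $M_i=2^i\lambda/4$ and $\gamma_i=2^{-i}/24$. We show that
\begin{equation}\label{eq:descent}
|G(M_i)|\ge|G(M_{i+1})|-6\gamma_im.
\end{equation}
If $M_i\ge F$, the two sets are equal. So assume $M_i<F$. Then $2^i<4h$, and
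hence $\lambda F\le\gamma_im_0$ by~\eqref{eq:room}.

Take $d=\lceil20(i+\Lambda)\rceil$. Since $\Lambda\ge1$, we have
$d\le21\cdot2^i\Lambda$, and therefore $4Fd/h\le M_i$. In particular, $d<h$. So
$r=\lfloor h/d\rfloor\ge h/(2d)$ and $2F/r\le M_i$. Using $2^\Lambda=2\lambda/h$,
we also get
\[
\frac1{\gamma_i}\Bigl(1+\frac{M_{i+1}}{\gamma_ir}\Bigr)
\le24\cdot2^i\bigl(1+12\cdot4^i\,2^\Lambda d\bigr)
\le2^{9+3i+\Lambda}\,d\le2^{d/2}d\le2^d .
\]
Thus Claim~\ref{cl:step} applies with $M=M_{i+1}$ and $\gamma=\gamma_i$, and it
gives~\eqref{eq:descent}.

We have $\sum_i6\gamma_i=1/2$, and $G(M_i)=G(F)$ for large $i$. By
Claim~\ref{cl:start}, $|G(M_0)|\ge3m/4-m/2>0$. So some increasing word $w$ has
$|\reach(w)|\le\lambda/4$, and we take $x_j=\name(j)\,u_j\,w$.
\end{proof}

\subsection{From Large Alphabets to Small Alphabets}
It remains to make many copies of a hard expression in such a way that they cannot
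share transitions.

\begin{lemma}\label{lem:double}
If every $\eps$-free automaton for $E$ has at least $\tau$ transitions, then every
$\eps$-free automaton for $0E0+1E1$ has at least $2\tau$ transitions. Here $0$ and
$1$ are any two distinct letters.
\end{lemma}
\begin{proof}
Take an automaton for $0E0+1E1$. For $c\in\{0,1\}$, let $Q_c$ be the set of states
that occur after the first letter and before the last letter on an accepting path
for a word $cwc$. The sets $Q_0$ and $Q_1$ are disjoint, since no accepted word
starts with $0$ and ends with $1$. Restrict the automaton to $Q_c$. Declare a state
initial if it is reached from an old initial state by $c$, and final if it reaches
an old final state by $c$. The result accepts exactly $L(E)$, so it has at least
$\tau$ transitions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
If $k$ is bounded by a constant, then a single word of length $\Theta(n)$ needs
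$\Omega(n)$ transitions. For larger $k$, let
$n_0=2^{\lfloor k^{1/(2+\eta)}\rfloor}$. Then $(\log n_0)^{2+\eta}\le k\le n_0\le n$
and $\varphi(n_0,k)\ge\log n_0$. Part (a) gives an expression of size at most $n_0$
that needs $\Omega(n_0\log n_0)=\Omega(n_0k^{1/2-\eta})$ transitions.

After $i$ applications of Lemma~\ref{lem:double}, the size is at most
$2^i(n_0+9)-9$, and the lower bound is multiplied by $2^i$. For the largest $i$
that keeps this size bound at most $n$, we have $2^i=\Omega(n/n_0)$.
\end{proof}

\section{Open Problems}
Two questions remain about the bounds proved here.
\begin{enumerate}
\item Find the exact order of $T(n,k)$ for $(\log\log n)^2\le k\le(\log n)^{2+o(1)}$.
What power of $\log k$, if any, accompanies $\sqrt k$?
\item Find explicit expressions that attain Theorem~\ref{thm:lower}. It suffices to
construct the sets of Lemma~\ref{lem:sets} without randomness.
\end{enumerate}

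\appendix
\section{Review}\label{sec:review}
We list the earlier approaches and indicate what we take from them.
\begin{description}
\item[Common follow sets.] Hromkovi\v{c}, Seibert, and Wilke~\cite{HSW} decompose
the parse tree recursively and place states at the separators. The sets $\hub(v)$
and $H(x)$ are a version of their construction.

\item[Restricted alphabets.] Geffert~\cite{Geffert} obtained $O(n\log n)$
transitions for two letters. Schnitger~\cite{Schnitger} obtained
$O(n\log n\log k)$ in general. For very small alphabets he obtained
$O(k^{1+\log^*n}\,n)$, by letting the automaton guess several letters ahead. Our
states $(S,x)$ guess one letter ahead, but only up to membership in $S$.

\item[Increasing words.] Lower bounds for $(a_1+\eps)\cdots(a_n+\eps)$ rose from
$\Omega(n\log n)$ in~\cite{HSW}, through $\Omega(n\log^2n/\log\log n)$
in~\cite{Lifshits}, to $\Omega(n\log^2n)$ in~\cite{Schnitger}. Assigning positions
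to states and examining many scales of distance come from this line of work. Our
proof adds the random subalphabets, which prevent guessing, and the shrinking of
reachable sets, which lets us multiply a local bound by a global one.

\item[General automata.] Hromkovi\v{c} and Schnitger~\cite{HS} showed that removing
$\eps$-transitions from an arbitrary automaton can increase the number of
transitions almost quadratically, over a large alphabet. That bound does not apply
to Thompson automata, which have small separators.
\end{description}

\end{document}
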